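# Completeness of quantum statistical mechanical gauge invariance: Converse hyperforce theorem, two-field criterion, and nonequilibrium consequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Schmidt have shown that gauge invariance against operator shifting imposes exact hyperforce sum rules on thermal quantum many-body states. We prove that these rules are also sufficient for thermal equilibrium. Every $N$-body state of finite energy variance that obeys them for longitudinal shifting fields is the canonical Gibbs state. The state need not be stationary or of full rank. The result holds for bosons and fermions in any dimension, and it covers Coulomb and Lennard-Jones interactions. For full-rank states in a periodic box, two explicit shifting fields suffice, independently of particle number, interactions, and temperature, whereas one field never does. We show that finitely many approximate sum rules force a state to be close to equilibrium. We also obtain a minimization principle and determine when the dynamical shift current equals the scaled force. Counterexamples show that finite mean energy is not enough and that the classical converse fails in one dimension.

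## I. Introduction

Exact identities are among the few controlled tools for interacting many-body systems. In classical statistical mechanics, a large family of them follows from Noether invariance under spatial shifting [1]. These identities extend to general observables as hyperforce sum rules [2] and express a gauge invariance [3]. Distributional formulations [4] and connections with ordinary symmetries [5] have since been developed.

The quantum theory started from a canonical transformation of positions and momenta [6]. Müller and Schmidt [7,8] recast it in terms of a shifting superoperator with Lie algebra structure. Their central result is the thermal sum rule

$$
\mathbf S_A(\mathbf r)+\big(A\,|\,\beta\mathbf F(\mathbf r)\big)=0, \tag{1}
$$

which links the hyperforce density of an observable $A$ to its Mori product with the force density. Reference [8] adds product, multi-component, and dynamical versions, and proposes such rules as consistency checks. It also describes geometric work by Pham-Van, which we know only through that description.

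These results give necessary conditions for equilibrium. They leave open whether a state that passes all the checks must be thermal. The question is not trivial, because shifting is generated by one-body operators alone, while the state is a full $N$-body object.

Converse theorems exist in other settings. Classical canonical Gibbs measures on configuration space are characterized by an integration by parts formula [9]. Quantum equilibrium is characterized by the Kubo-Martin-Schwinger condition [10], by correlation inequalities [11], and, apart from ground states, by complete passivity [12]. These quantum criteria range over the entire algebra of observables. For finite-dimensional systems, related criteria underlie Hamiltonian learning [13], the Fisher information theory of metastability [14], and quantum score matching [15].

The shifts also generate the irreducible $N$-particle representations of the diffeomorphism group [16,17], which suggests an appeal to Schur's lemma. However, Eq. (1) yields only a weak commutation relation between unbounded operators, on a domain that depends on the unknown state. Commutation of unbounded generators need not carry over to the group [18]. In Sec. V A we exhibit a nonthermal state for which the formal Schur argument gives the wrong answer.

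Here we prove the converse of Eq. (1), which to our knowledge is new, and determine how many shifting fields it needs. Section II describes the model and the sum rule for general states. The completeness theorems are stated in Sec. III, and their consequences are developed in Sec. IV. Section V contains the counterexamples, and we conclude in Sec. VI. The Appendices contain the detailed proofs.

## II. Quantum statistical mechanics of general states

We specify the Hamiltonians (Sec. II A) and then write the hyperforce sum rule in a form that does not presuppose equilibrium (Sec. II B).

### A. Many-body model

We consider $N$ identical spinless bosons or fermions in $\Lambda$, which is either $\mathbb R^d$ or a periodic box of side $L$. The Hilbert space $\mathcal H$ consists of the symmetric or antisymmetric wave functions. The Hamiltonian is

$$
H=T+V,\qquad T=\sum_i\frac{\mathbf p_i^2}{2m},\qquad V=u(\mathbf r^N)+\sum_iV_{\rm ext}(\mathbf r_i), \tag{2}
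$$

with $V$ real and permutation symmetric.

For $d\ge2$, finitely many points, such as positions of nuclei, may be removed from $\Lambda$. We call the remainder $\Lambda_0$. All shifting fields $\boldsymbol\epsilon$ and test functions $f$ are smooth, with compact support in $\Lambda_0$. We write $X_0$ for the set of configurations of $N$ distinct points of $\Lambda_0$, and we put $V_\epsilon=\sum_i\boldsymbol\epsilon(\mathbf r_i)\cdot\nabla_iV$. Sobolev spaces are denoted by $W^{k,p}$, and operator domains by $D(\cdot)$.

We make two assumptions.

**(H1)** On an open, permutation-invariant set $X\supseteq X_0$, the potential $V$ lies in $L^2_{\rm loc}\cap W^{1,1}_{\rm loc}$. The Hamiltonian is bounded below and essentially self-adjoint on $\mathcal C=C_c^\infty(X)\cap\mathcal H$.

**(H2)** For each shifting field there is a constant $c_\epsilon$ such that

$$
\|\chi\|_{W^{2,2}}+\|V_\epsilon\chi\|\le c_\epsilon\big(\|H\chi\|+\|\chi\|\big),\qquad \chi\in\mathcal C .
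$$

Appendix A verifies these assumptions for Lipschitz, Coulomb, and Lennard-Jones potentials.

### B. Shifting and hyperforce residual

The integrated density, current, and force operators are

$$
n[f]=\sum_if(\mathbf r_i),\qquad
J[\boldsymbol\epsilon]=\frac12\sum_i\big[\boldsymbol\epsilon(\mathbf r_i)\cdot\mathbf p_i+\mathbf p_i\cdot\boldsymbol\epsilon(\mathbf r_i)\big],
$$

$$
F[\boldsymbol\epsilon]=\frac{i}{\hbar}\big[H,J[\boldsymbol\epsilon]\big]=\frac{i}{\hbar}\big[T,J[\boldsymbol\epsilon]\big]-V_\epsilon . \tag{3}
$$

The shifting superoperator of Refs. [7,8] is $\Sigma[\boldsymbol\epsilon]=-(i/\hbar)[\,\cdot\,,J[\boldsymbol\epsilon]]$. Its Lie algebra follows from

$$
\big[J[\boldsymbol\epsilon],J[\boldsymbol\epsilon']\big]=-i\hbar\,J[\boldsymbol\epsilon\cdot\nabla\boldsymbol\epsilon'-\boldsymbol\epsilon'\cdot\nabla\boldsymbol\epsilon]. \tag{4}
$$

Let $\rho$ be any density operator, with nonzero eigenvalues $p_a=e^{-g_a}$ and orthonormal eigenvectors $\varphi_a$. We call $\rho$ *regular* if

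$$
\langle H^2\rangle=\sum_ap_a\|H\varphi_a\|^2<\infty .
$$

We call it *faithful* if it has no kernel.

For bounded self-adjoint $A$, the mean hyperforce and the Mori product in the state $\rho$ are

$$
S_A[\boldsymbol\epsilon]=-\frac i\hbar\,{\rm Tr}\,A\big[J[\boldsymbol\epsilon],\rho\big],\qquad
(A|F)_\rho=\int_0^1ds\,{\rm Tr}\,A\rho^sF\rho^{1-s}. \tag{5}
$$

Both exist for regular states (Appendix B). For $\rho_\beta=e^{-\beta H}/Z$ they coincide with the quantities of Refs. [7,8]. We define the residual

$$
R_\rho(A,\boldsymbol\epsilon)=S_A[\boldsymbol\epsilon]+\beta\,(A|F[\boldsymbol\epsilon])_\rho . \tag{6}
$$

We say that $\rho$ *obeys the sum rule for* $\boldsymbol\epsilon$ if this vanishes for all such $A$. Equation (1) states that $\rho_\beta$ obeys the sum rule for every $\boldsymbol\epsilon$.

## III. Completeness of the equilibrium sum rules

We first use all longitudinal shifting fields (Sec. III A), then reduce their number to two (Sec. III B), and finally allow for errors (Sec. III C).

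### A. Converse hyperforce theorem

**Theorem 1.** *Assume (H1) and (H2), and let $\beta$ be real. If a regular state $\rho$ obeys the sum rule for all gradient fields $\boldsymbol\epsilon=\nabla f$, then $\beta>0$, the partition sum is finite, and*

$$
\rho=e^{-\beta H}/Z. \tag{7}
$$

Stationarity and faithfulness are thus consequences of the sum rules. So are the sum rules for transverse fields.

The proof is given in Appendices B–E, and we indicate its mechanism here. Let $G=-\ln\rho$ on the support of $\rho$, and let $K=G-\beta H$. The sum rule says that $K$ commutes weakly with the currents. For a rapidly oscillating field, the leading part of the current is a density:

$$
J[\nabla(he^{iqx})]=\frac{i\hbar q^2}{2}\,n[he^{iqx}]+O(q). \tag{8}
$$

Products of two such currents therefore recover $n[h^2]$. Recovering multiplication operators from shifts is a known idea for the unitary group [17]. Here it has to be carried out with unbounded generators.

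The finite multiplicity of the eigenvalues of $\rho$ then shows that its support consists of all wave functions on some region of configuration space. On that region $K$ acts by multiplication. A final step shows that the region is everything and that $K$ is constant.

### B. Two shifting fields

In the periodic box, with $\Lambda_0=\Lambda$, we fix a vector $\boldsymbol\omega$ with rationally independent components and set

$$
\boldsymbol\epsilon_1=\boldsymbol\omega,\qquad
\boldsymbol\epsilon_2=\nabla f_*,\qquad
f_*(\mathbf r)=\exp\sum_{\mu=1}^d\cos\frac{2\pi r_\mu}{L}. \tag{9}
$$

**Theorem 2.** *Assume (H1) and (H2) in the periodic box, with $\Lambda_0=\Lambda$.*

*(i) Let $\beta$ be real and let $\rho$ be regular. Suppose that $\rho$ is faithful or that $V$ is translation invariant. If $\rho$ obeys the sum rule for $\boldsymbol\epsilon_1$ and $\boldsymbol\epsilon_2$, then $\beta>0$ and $\rho=\rho_\beta$.*

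*(ii) For every single shifting field and every $\beta>0$, some regular faithful state obeys the sum rule for that field and is not a Gibbs state of $H$ at any temperature.*

The minimal number of shifting fields is therefore exactly two. The same pair (9) works for every $N$, for both statistics, and for all admissible potentials. The reason is that, for a faithful state, the fields that obey the sum rule form a closed Lie algebra under the bracket in Eq. (4). The proof is in Appendix F.

### C. Approximate sum rules

**Theorem 3.** *Assume (H1), (H2), and $Z<\infty$. Given $E,\delta>0$, there are a tolerance $\eta>0$ and finitely many pairs $(A_l,f_l)$, with each $A_l$ a rank-one projection, such that*

$$
\langle H^2\rangle\le E^2\quad\text{and}\quad\max_l|R_\rho(A_l,\nabla f_l)|\le\eta
\quad\Longrightarrow\quad\|\rho-\rho_\beta\|_1<\delta . \tag{10}
$$

Here $\|\cdot\|_1$ is the trace norm. A family of states with bounded $\langle H^2\rangle$ thus thermalizes whenever its hyperforce residuals tend to zero. The proof in Appendix G uses compactness and gives no explicit value of $\eta$. It relies on Theorem 1 being valid for states with a kernel, since limits of faithful states need not be faithful.

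## IV. Aspects of completeness

We turn Theorem 2 into a scalar criterion (Sec. IV A), apply it to driven systems (Sec. IV B), and describe three extensions (Sec. IV C).

### A. Minimization principle and temperature

Let $\rho$ be regular and faithful, in the setting of Theorem 2. In its eigenbasis we define

$$
C_{ab}[\boldsymbol\epsilon]=\frac i\hbar(g_a-g_b)J_{ab}[\boldsymbol\epsilon],\qquad
\ell_{ab}=\int_0^1ds\,p_a^sp_b^{1-s}>0 . \tag{11}
$$

By Appendix B, the sum rule is equivalent to $C_{ab}=\beta F_{ab}$. With an index $c=1,2$ labelling the fields (9), we introduce

$$
I=\sum_{c,a,b}\ell_{ab}|C^c_{ab}|^2,\qquad
\Gamma=\frac i\hbar\sum_c\big\langle[F^c,J^c]\big\rangle,\qquad
M=\sum_{c,a,b}\ell_{ab}|F^c_{ab}|^2 . \tag{12}
$$

These are the Kubo-Mori Fisher information of the two shifts, the mean curvature of the energy, and the Mori norm of the forces. The last two are finite, because $F^c\rho^{1/2}$ and $J^c\rho^{1/2}$ are Hilbert-Schmidt and $\ell_{ab}\le(p_a+p_b)/2$. Moreover $M>0$, since $F^2$ has a nonzero second-order part.

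The identity $\ell_{ab}(g_a-g_b)=p_b-p_a$ gives $\sum_{c,a,b}\ell_{ab}\overline{F^c_{ab}}\,C^c_{ab}=\Gamma$. Hence

$$
I-2\beta\Gamma+\beta^2M=\sum_{c,a,b}\ell_{ab}\,\big|C^c_{ab}-\beta F^c_{ab}\big|^2\ge0 . \tag{13}
$$

By Theorem 2, the left hand side vanishes if and only if $\rho=\rho_\beta$. Minimizing over $\beta$ yields the following statement.

**Corollary.** *Every regular faithful state satisfies $\Gamma^2\le IM$. Equality holds if and only if the state is a Gibbs state of $H$, and its inverse temperature is then $\beta=\Gamma/M$.*

The inequality is of Bogoliubov type, and the ratio $\Gamma/M$ is a quantum relative of Rugh's temperature [19]. An expansion like Eq. (13) appears for finite-dimensional systems in Ref. [15]. What is new is the equality case: two one-body shifts decide thermality of the full continuum state.

### B. Dynamical shifting

As in Ref. [8], let the system start in the Gibbs state of $H_0$ and evolve with a unitary propagator $U$ up to time $t$. We assume that $H_0$ and the final Hamiltonian $H_t$ satisfy the hypotheses of Theorem 2, and that $U$ maps $D(H_0)$ into $D(H_t)$. The evolved state is faithful, and it is regular for $H_t$ by the closed graph theorem.

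For this state $G=\beta UH_0U^\dagger+\ln Z$. Equation (11) therefore gives the matrix elements of the shift current $C(t)=(i/\hbar)[\beta H_0,J(t)]$ of Ref. [8]. Writing $H(t)=U^\dagger H_tU$, we obtain for each real $\beta'$

$$
C[\boldsymbol\epsilon_c](t)=\beta'F[\boldsymbol\epsilon_c](t)\ \text{ for }c=1,2
\quad\Longleftrightarrow\quad
\beta'H(t)-\beta H_0\ \text{ is a constant}. \tag{14}
$$

The left hand side is understood in terms of matrix elements between eigenvectors of $H_0$.

The hypercurrent sum rule of Ref. [8] holds under arbitrary driving. Equation (14) shows that it takes the equilibrium form (1), with $\beta'=\beta$, exactly when the work operator $H(t)-H_0$ is a number. Every other departure from equilibrium is already visible with the two fields (9).

### C. Stationary states, mixtures, and grand ensemble

In equilibrium, the Mori product can also be written through imaginary-time evolution under $H$. For other states this is a different prescription from Eq. (5). If $H$ has discrete spectrum and $\rho$ commutes with $H$, it leads to the same conclusions. Indeed, take a complete joint eigenbasis with energies $E_a$ and populations $p_a\ge0$. For $A=|\varphi_a\rangle\langle\varphi_b|$, the imaginary-time residual is

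$$
S_A+\int_0^\beta d\beta'\,\langle A\,F(i\hbar\beta')\rangle
=\frac i\hbar J_{ba}\big[p_b-p_ae^{-\beta(E_b-E_a)}\big].
$$

If these residuals vanish, then conditions (B2) and (B3) below hold, and the theorems apply.

Theorem 1 extends to mixtures when (H1) and (H2) hold for species-resolved shifting. One lets $X_0$ exclude coincidences only within each species, and one permutes particles only within each species. The proof then applies with species-resolved $n[f]$ and $J[\boldsymbol\epsilon]$.

For Fock space states that commute with the particle number, the residual splits into sectors and is homogeneous of degree one in $\rho$. Solutions that are regular in each sector are therefore mixtures of canonical states at the same $\beta$. Their weights remain arbitrary, since shifting conserves $N$.

## V. Limits of validity and Dirac correspondence

We show that the regularity condition matters (Sec. V A) and that the classical theory behaves differently (Sec. V B).

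### A. Finite mean energy is not enough

Let $H$ describe $N\ge2$ noninteracting bosons in a one-dimensional harmonic trap. Let $\rho_F$ be the Gibbs state of fermions in the same trap, and let $\mathcal S=\prod_{i<j}{\rm sgn}(x_j-x_i)$. Then $\rho=\mathcal S\rho_F\mathcal S$ is the thermal Tonks-Girardeau state [20]. It is a faithful bosonic state with finite mean energy.

Fermionic eigenfunctions $\varphi$ vanish at coincidences, so $\nabla(\mathcal S\varphi)=\mathcal S\nabla\varphi$. As quadratic forms, $J$ and $F$ involve only wave functions and their first derivatives. Their matrix elements in the eigenbasis of $\rho$ therefore equal the fermionic ones.

Thus $\rho$ satisfies all the sum rules $C_{ab}=\beta F_{ab}$ of the ideal Bose gas. It is not a Gibbs state of that gas, because its leading eigenvector vanishes at coincidences. Finite $\langle H^2\rangle$ cannot be weakened to finite mean energy in Theorem 1.

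### B. Classical shifting

In one dimension, classical shifting [3] is generated by the phase space vector field

$$
\sum_i\big[\epsilon(x_i)\,\partial_{x_i}-\epsilon'(x_i)\,p_i\,\partial_{p_i}\big].
$$

Its flow preserves volume and the sign of every momentum. The positive, nonthermal distribution

$$
\Big(1+\tfrac12\prod_i{\rm sgn}\,p_i\Big)\,e^{-\beta H_{\rm cl}}/Z_{\rm cl} \tag{15}
$$

therefore obeys every classical hyperforce sum rule.

In one dimension, the quantum sum rules are thus complete while their classical counterparts are not. The leading term in Eq. (8), on which our proof rests, is proportional to $\hbar$ and has no classical analog.

## VI. Conclusions

We have shown that the hyperforce sum rule of Müller and Schmidt characterizes thermal equilibrium among all states of finite energy variance. Longitudinal shifts suffice in general. For faithful states in a periodic box, two universal shifts suffice, and this number is optimal. The characterization is stable under small errors and identifies when the dynamical sum rules reduce to the static ones.

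Several questions remain open. We have no explicit rate in Theorem 3 and no bounds uniform in $N$. We have not treated infinite systems. We also do not know whether two fields suffice for nonfaithful states in an inhomogeneous potential.

In the Appendices we set $\hbar=m=1$. Appendix A treats the model assumptions, and Appendix B gives the matrix form of the sum rule. Appendices C, D, and E prove Theorem 1. Theorems 2 and 3 are proven in Appendices F and G.

## Appendix A: Admissible Hamiltonians

**Consequences of the assumptions.** By closure, (H2) holds on $D(H)$. Hence $D(H)\subset W^{2,2}$, and $H\chi=T\chi+V\chi$ with both terms square integrable. Polynomials in the $n[f]$ preserve $D(H)$, and

$$
[H,n[f]]=-iJ[\nabla f]. \tag{A1}
$$

We extend $J$ and $F$ linearly to complex fields, so that $J[\boldsymbol\epsilon]^\dagger=J[\bar{\boldsymbol\epsilon}]$. For currents $Y,Y'$, the commutator $[H,Y]$ is defined on $D(H)$ through Eq. (3). For $\psi,\varphi\in D(H)$ we have

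$$
\langle\psi|[H,Y]\varphi\rangle=\langle H\psi|Y\varphi\rangle-\langle Y^\dagger\psi|H\varphi\rangle, \tag{A2}
$$

$$
\langle Y\psi|[H,Y']\varphi\rangle-\langle[H,Y]\psi|Y'\varphi\rangle
=\langle H\psi|Y^\dagger Y'\varphi\rangle-\langle Y'^\dagger Y\psi|H\varphi\rangle. \tag{A3}
$$

On $\mathcal C$, both identities follow by integration by parts. They extend to $D(H)$ because (H2) makes every term continuous in the graph norm.

**Lipschitz and Coulomb potentials.** Take $X=\Lambda^N$ and start from free particles in the box or in a harmonic trap. Adding a bounded Lipschitz potential preserves (H1) and (H2).

For $d=3$, so does adding Coulomb pair terms and point nuclei, with the nuclei excluded from $\Lambda_0$. Indeed, Coulomb terms are infinitesimally $T$-bounded, so the Kato-Rellich theorem applies [21]. The bound $|\boldsymbol\epsilon(\mathbf r_i)-\boldsymbol\epsilon(\mathbf r_j)|\le c\,r_{ij}$, where $r_{ij}$ is the pair distance, gives $|V_\epsilon|\le c\,(1+\sum_{i<j}r_{ij}^{-1})$.

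**Lennard-Jones potentials.** In the box, let the pair potential have Lennard-Jones form near the origin and be smooth elsewhere, and let $V_{\rm ext}$ be Lipschitz. Take $X=X_0$. After adding a constant, $V$ is comparable to $1+\sum_{i<j}r_{ij}^{-12}$. Thus $|V_\epsilon|\le cV$ and $|\nabla V|\le cV^{13/12}$. For $\chi\in\mathcal C$,

$$
2\,{\rm Re}\langle T\chi|V\chi\rangle\ge-\frac14\int\frac{|\nabla V|^2}{V}|\chi|^2\ge-\frac12\|V\chi\|^2-c\|\chi\|^2 .
$$

Expanding $\|(T+V)\chi\|^2$ now gives (H2).

For essential self-adjointness, suppose $\chi\in\mathcal H$ solves $(T+V+\lambda)\chi=0$ on $X$. It lies in $W^{2,2}_{\rm loc}(X)$. Let $\Delta$ be the distance to the complement of $X$, and let $\theta_j=\min\{(\Delta-1/j)_+,1\}$. Testing the equation with $\theta_j^2\chi$ gives

$$
\int(V+\lambda)\theta_j^2|\chi|^2\le\frac12\int|\nabla\theta_j|^2|\chi|^2\le\frac12\|\chi\|^2 .
$$

For large $\lambda$ we have $(V+\lambda)\min\{\Delta,1\}^2\ge1$. Letting $j\to\infty$ gives $\chi=0$, which proves (H1).

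## Appendix B: Matrix form of the sum rule

For a regular state, $J\rho^{1/2}$ and $F\rho^{1/2}$ are Hilbert-Schmidt. For $s\le1/2$ we write

$$
\rho^sF\rho^{1-s}=\rho^s(F\rho^{1/2})\rho^{1/2-s}.
$$

By Hölder's inequality for Schatten norms, its trace norm is at most $\|F\rho^{1/2}\|_2$. The case $s\ge1/2$ follows by taking adjoints. Hence $R_\rho(A,\boldsymbol\epsilon)={\rm Tr}\,A\mathcal R$, where

$$
\mathcal R=-i\big(J\rho-(J\rho)^\dagger\big)+\beta\int_0^1ds\,\rho^sF\rho^{1-s}
$$

is self-adjoint and of trace class. The sum rule means $\mathcal R=0$.

Let $P$ project onto the support of $\rho$, and put $Q=1-P$. Then $Q\mathcal RQ=0$, and

$$
Q\mathcal R\varphi_b=-ip_b\,QJ\varphi_b,\qquad
\mathcal R_{ab}=\ell_{ab}\big[\beta F_{ab}-i(g_a-g_b)J_{ab}\big]. \tag{B1}
$$

Let $\mathcal D\subset D(H)$ be the finite linear span of the $\varphi_a$. The operator $G=-\ln\rho$ is self-adjoint on $P\mathcal H$, maps $\mathcal D$ into itself, and has finite-dimensional eigenspaces. We define the symmetric operator

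$$
K=G-\beta H\quad\text{on}\quad\mathcal E=D(G)\cap D(H).
$$

We say that $K$ *commutes weakly* with $B$ if $\langle K\psi|B\varphi\rangle=\langle B^\dagger\psi|K\varphi\rangle$ for all $\psi,\varphi\in\mathcal D$. By Eqs. (A2) and (B1), the sum rule for $\boldsymbol\epsilon$ is equivalent to the two conditions

$$
J[\boldsymbol\epsilon]\,\mathcal D\subset P\mathcal H, \tag{B2}
$$

$$
K\ \text{commutes weakly with}\ J[\boldsymbol\epsilon]. \tag{B3}
$$

Both extend to complex linear combinations of fields. Both hold for a regular Gibbs state, since then $P=1$ and $K=\ln Z$. This recovers Eq. (1).

Expanding in the eigenbasis gives the following criterion. If $\chi,\xi\in\mathcal H$, then

$$
\langle G\psi|\chi\rangle=\langle\psi|\xi\rangle\ \ \text{for all }\psi\in\mathcal D
\quad\Longrightarrow\quad P\chi\in D(G),\quad GP\chi=P\xi. \tag{B4}
$$

In particular, suppose $K$ commutes weakly with $B=J[\boldsymbol\epsilon]$ or $B=n[f]$. Then, for $\varphi\in\mathcal D$,

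$$
PB\varphi\in D(G),\qquad GPB\varphi=P\big(BG\varphi+\beta[H,B]\varphi\big). \tag{B5}
$$

## Appendix C: Densities from oscillating shifts

**Lemma C1.** *If the currents $Y$ and $Y'$ satisfy (B2) and (B3), then $K$ commutes weakly with $Y^\dagger Y'$.*

*Proof.* Let $\psi,\varphi\in\mathcal D$. By (B2) and (B5), the vectors $Y\psi$ and $Y'\varphi$ lie in $D(G)$. Insert Eq. (B5) into $\langle GY\psi|Y'\varphi\rangle=\langle Y\psi|GY'\varphi\rangle$. The projections $P$ can be dropped because of (B2), and we obtain

$$
\langle G\psi|Y^\dagger Y'\varphi\rangle-\langle Y'^\dagger Y\psi|G\varphi\rangle
=\beta\big(\langle Y\psi|[H,Y']\varphi\rangle-\langle[H,Y]\psi|Y'\varphi\rangle\big).
$$

Equation (A3) turns this into the claim. ∎

From here through Appendix E we assume the hypotheses of Theorem 1. Let $h$ be a real test function and let $x$ be the first Cartesian coordinate. Put

$$
b_q=n[he^{iqx}],\qquad Y_q=-2iq^{-2}J[\nabla(he^{iqx})].
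$$

We send $q\to\infty$, through multiples of $2\pi/L$ in the box. The operators $b_q$ are uniformly bounded. By the Riemann-Lebesgue lemma,

$$
b_q\to0,\qquad b_q^\dagger b_q\to n[h^2]\qquad\text{in the weak operator topology}. \tag{C1}
$$

**Lemma C2.** *The operator $K$ commutes weakly with every $n[f]$. Moreover, $\|Qb_q\varphi\|\to0$ for $\varphi\in\mathcal D$.*

*Proof.* Direct differentiation gives $Y_q=\sum_je^{iqx_j}a_{j,q}$, where $a_{j,q}$ acts on $\mathbf r_j$ as

$$
a_q=h-\frac{2i}{q}\big(h\,\partial_x+(\partial_xh)\big)-\frac1{q^2}\big(2\nabla h\cdot\nabla+(\nabla^2h)\big).
$$

Hence $\|(Y_q-b_q)\varphi\|\to0$. Since $QY_q\varphi=0$ by (B2), the second claim follows.

The formal adjoint of $e^{iqx}a_q$ can be written both as $a_q^\dagger e^{-iqx}$ and as $-e^{-iqx}a_{-q}$. Using the first form for equal indices and the second for distinct indices gives

$$
Y_q^\dagger Y_q=\sum_ja_{j,q}^\dagger a_{j,q}-\sum_{j\ne l}e^{iq(x_l-x_j)}a_{j,-q}\,a_{l,q}.
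$$

Apply this to $\varphi\in W^{2,2}$. The first sum converges in norm to $n[h^2]\varphi$. Each term of the second sum is an oscillating phase times a norm-convergent vector, so it tends weakly to zero.

By Lemma C1, $K$ commutes weakly with $Y_q^\dagger Y_q$, and hence with the limit $n[h^2]$. Finally, every real test function is a difference of two squares, $4f=(f+h)^2-(f-h)^2$, where $h=1$ on the support of $f$. ∎

## Appendix D: Locality of the support

We abbreviate $n_f=n[f]$ and $\tilde n_f=Pn_fP$.

**Lemma D1.** *Every commutator $[\tilde n_f,\tilde n_{f'}]$ maps each eigenspace of $G$ into itself.*

*Proof.* By linearity we may take $f,f'$ real. Let $\psi,\varphi\in\mathcal D$. By (A1) and (B2), $[H,n_f]\varphi\in P\mathcal H$. Lemma C2 and Eq. (B5) thus give

$$
G\tilde n_f\varphi=\tilde n_fG\varphi+\beta[H,n_f]\varphi .
$$

Insert this into $\langle G\tilde n_f\psi|\tilde n_{f'}\varphi\rangle=\langle\tilde n_f\psi|G\tilde n_{f'}\varphi\rangle$. We find

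$$
\begin{aligned}
\langle G\psi|\tilde n_f\tilde n_{f'}\varphi\rangle-\langle\psi|\tilde n_f\tilde n_{f'}G\varphi\rangle
&=\beta\langle n_f\psi|[H,n_{f'}]\varphi\rangle-\beta\langle[H,n_f]\psi|n_{f'}\varphi\rangle\\
&=\beta\langle\psi|[H,n_fn_{f'}]\varphi\rangle .
\end{aligned}
$$

The last expression is symmetric in $f$ and $f'$. Subtracting the exchanged identity gives $(g_a-g_b)\,[\tilde n_f,\tilde n_{f'}]_{ab}=0$. ∎

**Lemma D2.** *The projection $P$ commutes with every $n_f$.*

*Proof.* It suffices to take $f=h^2$. Let $\varphi$ be an eigenvector of $G$. We evaluate the limit of $\alpha_q=\langle b_q\varphi|n_fb_q\varphi\rangle$ in two ways.

First, multiplication operators commute, so Eq. (C1) gives

$$
\alpha_q=\langle n_f\varphi|b_q^\dagger b_q\varphi\rangle\to\|n_f\varphi\|^2 .
$$

Second, put $c_q=[\tilde n_f,Pb_qP]$. Since $\|Qb_q\varphi\|\to0$,

$$
\begin{aligned}
\alpha_q&=\langle b_q\varphi|\tilde n_fPb_q\varphi\rangle+o(1)\\
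&=\langle b_q^\dagger b_q\varphi|Pn_f\varphi\rangle+\langle b_q\varphi|c_q\varphi\rangle+o(1).
\end{aligned}
$$

By Lemma D1, the vectors $c_q\varphi$ stay in a bounded subset of one finite-dimensional space. As $b_q\varphi$ tends weakly to zero, the second term vanishes in the limit. Thus $\alpha_q\to\|Pn_f\varphi\|^2$.

Comparing the two limits gives $Qn_f\varphi=0$. Hence $Qn_fP=0$, and its adjoint vanishes as well. ∎

Let $\mathcal A$ be the algebra generated by $1$ and the $n_f$. Take disjoint small open balls $B_1,\dots,B_N\subset\Lambda_0$ and functions $f_j\in C_c^\infty(B_j)$. Then

$$
\prod_jn[f_j]=\sum_{\pi\in S_N}\zeta(\mathbf r_{\pi(1)},\dots,\mathbf r_{\pi(N)}),\qquad
\zeta(\mathbf r^N)=\prod_jf_j(\mathbf r_j). \tag{D1}
$$

The products $\zeta$ span a dense space of test functions on the cell $B_1\times\dots\times B_N$. Such cells cover $X_0$, which has full measure. An integrable symmetric function that is orthogonal to $\mathcal A$ therefore vanishes.

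It follows that $\mathcal A$ is weak-$*$ dense in the bounded symmetric functions. These form a maximal abelian algebra on $\mathcal H$, as one sees by restricting wave functions to a fundamental domain of the permutations. Lemma D2 now gives

$$
P=1_\Omega \tag{D2}
$$

for a symmetric measurable set $\Omega\subset\Lambda^N$.

The weak gradient of a Sobolev function vanishes almost everywhere on its zero set [22]. Applying this twice shows that $H$ maps $D(H)\cap P\mathcal H$ into $P\mathcal H$.

## Appendix E: Identification of the Gibbs state

**Step 1: $K$ acts by multiplication.** Let $f$ be real and $\psi\in\mathcal D$. Equations (B5) and (D2) give $n_f\psi\in\mathcal E$ and $Kn_f\psi=n_fK\psi$. For $\chi\in\mathcal E$, symmetry of $K$ then yields $\langle K\psi|n_f\chi\rangle=\langle\psi|n_fK\chi\rangle$, that is,

$$
\langle G\psi|n_f\chi\rangle=\langle\psi|n_fK\chi+\beta Hn_f\chi\rangle .
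$$

By Eq. (B4), $n_f\chi\in\mathcal E$ and $Kn_f\chi=n_fK\chi$. Iterating, every $\Phi\in\mathcal A$ preserves $\mathcal E$ and commutes with $K$ there.

For $\psi,\varphi\in\mathcal D$, the integrable symmetric function $\bar\psi\,K\varphi-\overline{K\psi}\,\varphi$ is thus orthogonal to $\mathcal A$, and so it vanishes. The sets $\{\varphi_a\ne0\}$ cover $\Omega$ up to a null set. On them, the quotients $K\varphi_a/\varphi_a$ are therefore real and agree with each other. They define a symmetric function $k$, which we set to zero outside $\Omega$, with

$$
K\varphi=k\varphi\in L^2,\qquad\varphi\in\mathcal D. \tag{E1}
$$

**Step 2: A differential equation for $k$.** Let $\boldsymbol\epsilon$ be a real gradient field. Equations (B2), (B5), and (A2) give

$$
\langle K\chi|J\varphi\rangle=\langle J\chi|K\varphi\rangle,\qquad\chi\in\mathcal E,\ \varphi\in\mathcal D .
$$

Choose $\chi=\Phi\varphi$, with $\Phi$ a real product (D1), and put $w=|\varphi|^2$. The identity becomes

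$$
\int k\,\sum_j\nabla_j\cdot\big[\boldsymbol\epsilon(\mathbf r_j)\,\Phi w\big]=0 .
$$

All terms are integrable, because $k\varphi$ and $\nabla\varphi$ are square integrable.

Now take $\boldsymbol\epsilon$ supported in one ball $B_j$ and equal to a coordinate unit vector near the support of $f_j$. Such a gradient field is obtained by cutting off a linear function. By symmetry we find $\int k\,\partial(\zeta w)=0$ for the corresponding coordinate derivative $\partial$. Since the ball, the direction, and $\zeta$ are arbitrary,

$$
\nabla(kw)=k\nabla w\qquad\text{on }X_0 . \tag{E2}
$$

In particular $kw\in W^{1,1}(X_0)$.

**Step 3: Cutting along level sets of $k$.** On almost every line parallel to a coordinate axis, Sobolev functions are absolutely continuous, with the weak derivative as their derivative. Conversely, this property with square-integrable derivatives characterizes $W^{1,2}$ among square-integrable functions [23].

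Consider such a line, and an interval of it in $X_0$ on which $w>0$. By Eq. (E2), the quotient $(kw)/w$ has zero derivative there. So $k$ is constant on that interval.

For a Borel set $B\subset\mathbb R$, put $\Theta_B=1_\Omega\,1_B(k)$. On each interval of the line where $\varphi\ne0$, the function $\Theta_B\varphi$ equals either $\varphi$ or zero. It is therefore absolutely continuous along the line inside $X_0$, and

$$
\Theta_B\varphi\in W^{1,2}(X_0),\qquad\nabla(\Theta_B\varphi)=\Theta_B\nabla\varphi. \tag{E3}
$$

This statement extends to all of $\Lambda^N$. For $d\ge2$, the complement of $X_0$ has codimension at least two, so almost every line misses it. For $d=1$, the one-sided traces of $\Theta_B\varphi$ on each plane $x_j=x_l$ agree. For bosons this follows from symmetry. For fermions both traces vanish, because $|\Theta_B\varphi|\le|\varphi|$.

**Step 4: Conclusion.** For $\psi,\varphi\in\mathcal D$, Eq. (E3) gives

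$$
\langle\Theta_B\psi|T\varphi\rangle=\frac12\int\Theta_B\,\nabla\bar\psi\cdot\nabla\varphi=\langle T\psi|\Theta_B\varphi\rangle .
$$

Since $G=\beta T+\beta V+k$ on $\mathcal D$, we obtain $\langle\Theta_B\psi|G\varphi\rangle=\langle G\psi|\Theta_B\varphi\rangle$. Each $\Theta_B$ therefore preserves every eigenspace of $G$.

These projections commute with each other, so they have a joint eigenvector $\varphi$ in such a finite-dimensional eigenspace. The probability measure $B\mapsto\langle\varphi|\Theta_B\varphi\rangle$ takes only the values zero and one. It is thus concentrated at one number $\kappa$, and $\Theta=\Theta_{\{\kappa\}}$ is nonzero.

The range of $\Theta$ has an orthonormal basis of eigenvectors $\psi$ of $G$. By Eq. (E1), one with eigenvalue $g$ satisfies

$$
\beta H\psi=(g-\kappa)\psi. \tag{E4}
$$

If $\beta=0$, this range would lie in one finite-dimensional eigenspace of $G$. That is impossible for a nonzero multiplication projection. Hence $\beta\ne0$, and the range of $\Theta$ is spanned by eigenvectors of $H$.

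Consequently $\Theta$ preserves $D(H)\subset W^{1,2}$. Apply it to a function in $\mathcal C$ that equals one on a small ball in $X_0$. The indicator function $\Theta$ then lies in $W^{1,2}$ of that ball, so it is constant there.

For $d\ge2$, the set $X_0$ is connected. For $d=1$, permutations act transitively on its components. Since $\Theta$ is symmetric and nonzero, it follows that $\Theta=1$.

Thus $P=1$, and Eq. (E4) holds on an orthonormal basis of $\mathcal H$. We conclude that $\rho=e^{-\kappa}e^{-\beta H}$. As $H$ is bounded below and $\rho$ has unit trace, $\beta>0$ and $Z=e^\kappa<\infty$. This proves Theorem 1. ∎

## Appendix F: Proof of the two-field criterion

Let $\mathfrak g$ be the complex linear space of smooth periodic fields that satisfy (B2) and (B3). It is closed under complex conjugation and under $C^1$ convergence. We first show that it contains all translates of $\boldsymbol\epsilon_2$.

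*Faithful states.* Condition (B2) is automatic. By Lemma C1 and Eq. (4), $\mathfrak g$ is closed under Lie brackets. It therefore contains $(\boldsymbol\omega\cdot\nabla)^j\boldsymbol\epsilon_2$ for all $j$. Since $f_*$ is entire, the Taylor series of $\boldsymbol\epsilon_2(\mathbf r+s\boldsymbol\omega)$ in $s$ converges in $C^1$. The line $s\boldsymbol\omega$ is dense in the torus, so $\mathfrak g$ contains every translate of $\boldsymbol\epsilon_2$.

*Translation-invariant potentials.* Here $F[\boldsymbol\epsilon_1]=0$, so the first sum rule says that $\rho$ commutes with $J[\boldsymbol\omega]$. Thus $\rho$ commutes with translations along $\boldsymbol\omega$, and by density with all translations. The same is true of $H$. Translating the equation $\mathcal R=0$ for $\boldsymbol\epsilon_2$ gives the sum rule for every translate.

In both cases, we average the translates against plane waves. This gives $\hat f_*(\mathbf q)\nabla e^{i\mathbf q\cdot\mathbf r}\in\mathfrak g$ for every allowed wave vector $\mathbf q$. The Fourier coefficients $\hat f_*(\mathbf q)$ are products of modified Bessel functions $I_j(1)$, which are all positive. Hence $\mathfrak g$ contains every smooth gradient field, and Theorem 1 proves part (i).

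For part (ii) we may assume $\boldsymbol\epsilon\ne0$. The current $J[\boldsymbol\epsilon]$ extends to the self-adjoint generator of the unitary shifting flow, whose domain contains $W^{1,2}\cap\mathcal H$. It is not a multiple of the identity. Put

$$
B=\arctan J[\boldsymbol\epsilon],\qquad\rho\propto e^{-\beta H-B}.
$$

By (H2) and the min-max principle, the eigenvalues of $H$ grow at least like a power of their index. Since $B$ is bounded, $\rho$ is normalizable, faithful, and regular.

Here $K$ equals $B$ plus a constant, so it commutes weakly with $J[\boldsymbol\epsilon]$, and the sum rule holds. If $\beta H+B$ were equal to $\beta'H$ plus a constant, boundedness of $B$ would force $\beta'=\beta$. Then $B$ would be constant, which it is not. ∎

## Appendix G: Proof of stability

Since $Z<\infty$, the Hamiltonian has compact resolvent. The set $\mathcal K$ of states with $\langle H^2\rangle\le E^2$ is therefore compact in trace norm. We show that $R_\rho(A,\boldsymbol\epsilon)$ is continuous on $\mathcal K$ for each projection $A=|v\rangle\langle v|$.

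Let $\rho_j\to\rho$ in $\mathcal K$. Then $\rho_j^s\to\rho^s$ in operator norm for each $s>0$. For $t\ge1/2$, the vectors $F\rho_j^tv$ are uniformly bounded by (H2). Testing against $D(H)$ shows that they converge weakly to $F\rho^tv$. Likewise, $J\rho_jv$ converges weakly to $J\rho v$, so the hyperforce term is continuous.

For $0<s\le1/2$, the Mori integrand $\langle\rho_j^sv|F\rho_j^{1-s}v\rangle$ pairs a norm-convergent sequence with a weakly convergent one. It thus converges and is uniformly bounded. The range $s\ge1/2$ follows by complex conjugation, and dominated convergence completes the proof of continuity.

Now consider the compact set of states in $\mathcal K$ with $\|\rho-\rho_\beta\|_1\ge\delta$. By Theorem 1, each of them has $\mathcal R\ne0$ for some gradient field. Its residual is then nonzero for some rank-one projection, and stays bounded away from zero in a neighbourhood. Finitely many such neighbourhoods cover the set. Choosing $\eta$ below all of their lower bounds proves Theorem 3. ∎
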